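\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Fc}{\mathcal{F}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Rank one orbit closures with dense rational rel are quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    \noindent We show that if the rel leaves of a rank one orbit closure of translation surfaces are not closed, then its field of definition has degree at most two over the field of definition of its rel. When the rel is rational, dense leaves therefore occur only over quadratic fields, whatever the genus, the number of zeros and the dimension.
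\end{abstract}

A $\GL_2^+(\R)$-orbit closure $\Mc$ of translation surfaces has \textit{rank one} if the group action accounts for all variation of absolute periods in $\Mc$. The remaining deformations fix the absolute periods and sweep out the \textit{rel leaves} of $\Mc$. Ygouf \cite[Theorem A]{Ygo2} proved that either all of these leaves are closed, or each is dense among the surfaces in $\Mc$ of the same area. Loci of branched covers of a Veech surface have closed leaves \cite[Proposition 4.3]{Ygo1}, and their fields of definition can have arbitrarily large degree. The nonarithmetic eigenform loci of Calta \cite{Cal} and McMullen \cite{McM1,McM2} supply examples with dense leaves over every real quadratic field \cite[Theorem B]{Ygo1}. A basic question in the classification of rank one orbit closures is whether dense leaves can occur over any other field.

Eskin-Filip-Wright \cite{EFW} showed that each genus has only finitely many orbit closures whose field has degree at least three, and Bainbridge-M\"oller \cite{BaiMol} showed that the locus of cubic eigenforms in genus three is not $\GL_2^+(\R)$-invariant. Nonarithmetic rank one orbit closures with rel were classified in the hyperelliptic components by Apisa \cite{Api}, and in $\mathcal{H}^{\mathrm{odd}}(2,2)$ and $\mathcal{H}(3,1)$ by Ygouf \cite{Ygo3}. Our result holds in all strata.

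We work in a stratum of genus $g\ge 2$ whose $n$ zeros are labelled, with no other marked points. For $(X,\omega)\in\Mc$ with zero set $\Sigma$, let $T\subseteq H^1(X,\Sigma;\R)$ be the real tangent space of $\Mc$, and let $p$ be the projection to $H^1(X;\R)$. Rank one means that $V=p(T)$ is the plane spanned by $\re\omega$ and $\im\omega$. Write $\Gamma\subseteq\SL(V)$ for its monodromy group. The \textit{rel} of $\Mc$ is $R=T\cap\ker p$, a fixed subspace of $\ker p=\R^\Sigma/\R$. Let $K$ and $F$ be the fields of definition of $T$ and $R$, so that $F\subseteq K$. We say that the rel is \textit{rational} if $F=\Q$.

\begin{thm}\label{thm:main}
    Let $\Mc$ be a rank one orbit closure with $[K:F]\ge 3$. Then $\Gamma$ is a lattice in $\SL_2(\R)$, and every rel leaf of $\Mc$ is closed.
\end{thm}

\begin{cor}\label{cor:rational}
    A rank one orbit closure with rational rel satisfies exactly one of the following.
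    \begin{enumerate}
        \item[(i)] The group $\Gamma$ is a lattice in $\SL_2(\R)$, and the rel leaves are closed.
        \item[(ii)] The field $K$ is real quadratic, $\Gamma$ is commensurable with $\SL_2(\mathcal{O}_K)$, and the rel leaves are dense in the loci of fixed area.
    \end{enumerate}
\end{cor}

This answers the question whenever the rel is rational. That includes, for instance, every rank one orbit closure saturated by the rel of a stratum of quadratic differentials, or of any other orbit closure defined over $\Q$. The question remains open when $F\ne\Q$ and $[K:F]\le 2$. We also do not prove that orbit closures with closed leaves are loci of covers.

The proof shows that the $F$-span of the \textit{reciprocals} of the cylinder circumferences is locally constant along the cusps of $\Mc$. This allows a maximum principle to compare a sum $\sum w_ic_i^2$, of squared circumferences with rational weights, to its Galois conjugates. Gottlieb Fenves \cite{Got} conjugates such sums in order to bound cylinder areas. The interplay between rel and rational relations among moduli appears in Lanneau-Nguyen-Wright \cite{LNW} and Ygouf \cite{Ygo1}, and the relation behind the maximum principle goes back to Mumford \cite{Mum}.

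We use the following known facts about a rank one orbit closure $\Mc$.
\begin{enumerate}
    \item[(A)] It is a properly immersed suborbifold, linear in period coordinates \cite{EMM}, and it is a quasi-projective variety \cite{Fil2}. We work on its normalization, where $T$ is a local system.
    \item[(B)] The field $K$ is a totally real number field, and $V$ is defined over $K$. The conjugates $V^\sigma$ under the embeddings $\sigma\colon K\hookrightarrow\R$ are in direct sum, their sum is defined over $\Q$, and each is a subvariation of Hodge structure \cite[Theorem 1.5]{Wri1}, \cite[Theorem 1.6]{Fil1}.
    \item[(C)] On a surface in $\Mc$, any direction with a cylinder is periodic \cite[Theorem 1.5]{Wri2}.
\end{enumerate}
If $R=0$, then $\Mc$ is a closed orbit and $\Gamma$ is its Veech group, which is a lattice. So we assume $R\neq 0$.

The first two lemmas concern a single horizontally periodic surface $x=(X,\omega)\in\Mc$. Let its horizontal cylinders have core curves $\gamma_1,\dots,\gamma_s$ and circumferences $c_1,\dots,c_s$, and let $\gamma_i^*\in H^1(X,\Sigma;\Z)$ count upward crossings of $\gamma_i$. For $w\in\R^s$, put
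\begin{equation*}
    \eta_w=\sum_i w_ic_i\gamma_i^*,\qquad A(w)=\sum_i w_ic_i^2,
\end{equation*}
and let $W=\{w\in\R^s:\eta_w\in T\}$. The vector $\mu$ of moduli lies in $W$, because $\eta_\mu=\im\omega$. We write $w\ge0$ when all coordinates of $w$ are nonnegative. The next lemma is essentially due to Wright \cite{Wri2}.

\begin{lemma}\label{lemma:twist}
    The space $W$ is defined over $\Q$, and for $w\in W$ we have
    \begin{equation}\label{eq:absolute}
        p(\eta_w)=\frac{A(w)}{\Area(x)}\,\im\omega .
    \end{equation}
    If $w\in W$ is rational and nonzero with $w\ge0$, then the ratios $c_i/c_j$ with $i,j\in\supp w$ generate $K$.
\end{lemma}
\begin{proof}
    Twisting the cylinders gives a map from the torus $\R^s/\Z^s$ to the stratum. By (A), its fiber product with $\Mc$ is compact, and the component through $x$ is locally modelled on $W$. So $W$ has closed image in $\R^s/\Z^s$, which means that $W$ is rational.

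    The class $p(\eta_w)\in V$ vanishes on $\gamma_1$, so it is a multiple of $\im\omega$. Pairing it with $\re\omega$ gives \eqref{eq:absolute}.

    A $K$-rational class in $V\setminus\R\im\omega$ takes values on the $\gamma_i$ that are nonzero and proportional to the $c_i$. So the ratios in question generate a subfield $K'\subseteq K$. For $j\in\supp w$, the class $p(\eta_w)/c_j\in V$ is nonzero by \eqref{eq:absolute}, and it is defined over $K'$. It therefore lies in $V^\sigma$ for each embedding $\sigma$ fixing $K'$ pointwise. By (B), the only such embedding is the identity, so $K'=K$.
\end{proof}

By Lemma \ref{lemma:twist}, the set $P=\{w\in W: w\ge0,\ \sum_i w_i=1\}$ is a polytope with rational vertices. For nonzero $w\ge 0$ in $W$, define
\begin{equation*}
    L(w)=\Span_F\{1/c_i : i\in\supp w\}\subseteq\R .
\end{equation*}

\begin{lemma}\label{lemma:reciprocal}
    Assume $F\ne K$. Then $L(w)$ is a space $L$ independent of $w$. If $w,w'$ are adjacent vertices of $P$ and $A(w)/A(w')$ is irrational, then $A(w)/A(w')\notin F$ and $\dim_F L=2$.
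\end{lemma}
\begin{proof}
    Since $F\neq K$, Lemma \ref{lemma:twist} gives $\dim_F L(w)\ge2$ for every vertex $w$.

    Let $w,w'$ be adjacent vertices, and put $I=\supp w\cup\supp w'$. The vectors of $W$ supported in $I$ form the plane spanned by $w$ and $w'$. By \eqref{eq:absolute}, the map $u\mapsto\eta_u$ sends the kernel of $A$ on this plane onto
    \begin{equation*}
        R\cap\Span_\R\{\gamma_i^*:i\in I\}.
    \end{equation*}
    This intersection is thus a line, and it is defined over $F$. Choose a generator $\sum_{i\in I} v_i\gamma_i^*$ with all $v_i\in F$. There are then nonzero real numbers $\kappa,\kappa'$ with
    \begin{equation}\label{eq:edge}
        \frac{v_i}{c_i}=\kappa w_i+\kappa'w_i'\quad(i\in I),\qquad \frac{\kappa'}{\kappa}=-\frac{A(w)}{A(w')}.
    \end{equation}

    Suppose that $\kappa'/\kappa$ is irrational. As $w$ and $w'$ are rational, \eqref{eq:edge} shows that $v_i\neq0$ for all $i\in I$. Hence $L(w)$ and $L(w')$ lie in $F\kappa+F\kappa'$. Both have dimension at least two, so $\kappa'/\kappa\notin F$ and $L(w)=L(w')=F\kappa+F\kappa'$.

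    Suppose instead that $\kappa'/\kappa$ is rational. If $i$ belongs to exactly one of the two supports, then $v_i\ne0$ and $1/c_i\in F\kappa$. A vertex of $P$ is the only point of $P$ supported within its own support, so neither support contains the other. Thus $L(w)$ and $L(w')$ are both spanned by $\kappa$ together with the $1/c_i$ for $i\in\supp w\cap\supp w'$.

    The edge graph of $P$ is connected, so $L(w)$ is the same at all vertices. The support of any other point of $P$ is a union of supports of vertices, and the lemma follows.
\end{proof}

We next compactify $\Mc$. A differential is determined up to scale by its zeros, so the projectivized stratum is a locally closed subvariety of $\Mc_{g,n}$. By \cite{BogPik}, there is a projective variety, finite over $\overline{\Mc}_{g,n}$ and \'etale over $\Mc_{g,n}$, that carries a universal stable pointed curve. We may assume that it includes a level three structure. Let $S^\circ$ be a component of the pullback of the normalized projectivization of $\Mc$. It is a smooth variety of dimension $1+\dim R\ge2$. By resolution of singularities, $S^\circ$ has a smooth projective compactification $S$ such that
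\begin{itemize}
    \item the boundary $\Delta=\bigcup_j\Delta_j$ is a simple normal crossings divisor;
    \item the family of pointed curves extends to a stable family over $S$;
    \item the line spanned by $\omega$ extends to a line subbundle of the Hodge bundle.
\end{itemize}
So each $y\in S$ determines a stable pointed curve $X_y$, with a nonzero stable differential $\omega_y$ up to scale.

Let $B$ be a small polydisc centered at $y\in\Delta$. On a fiber over $B\setminus\Delta$, the nodes of $X_y$ give disjoint, pairwise non-isotopic vanishing cycles $\gamma\subset X\setminus\Sigma$. The monodromy around a component $\Delta_j\ni y$ is a product of Dehn twists in these curves, with exponents $n_{j\gamma}\ge0$. The node of $\gamma$ persists along $\Delta_j$ exactly when $n_{j\gamma}>0$, and for each $\gamma$ this happens for some $j$. With a suitable sign convention, this monodromy acts on $H^1(X,\Sigma;\R)$ by
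\begin{equation}\label{eq:PL}
    \alpha\longmapsto\alpha+\sum_\gamma n_{j\gamma}\,\alpha(\gamma)\,\gamma^* .
\end{equation}
Write $1+N_j$ for the induced map on $V$.

Call a vanishing cycle \textit{active} if $V$ does not vanish on it, or equivalently if its $\omega$-period is nonzero. For $\alpha\in V$, the intersection pairing of $\alpha$ with $N_j\alpha$ is $\pm\sum_\gamma n_{j\gamma}\alpha(\gamma)^2$. So $N_j\neq0$ if and only if $n_{j\gamma}>0$ for some active $\gamma$. Let $D$ be the union of the components $\Delta_j$ with $N_j\ne0$. Then $D$ is also the set of points that have an active vanishing cycle.

\begin{lemma}\label{lemma:cusp}
    Let $y\in D$, and let $B$ be small enough. After a rotation, any surface over $B\setminus\Delta$ is horizontally periodic, and its active cycles are core curves of distinct horizontal cylinders. For $\Delta_j\ni y$, let $n_j$ be the vector with entry $n_{j\gamma}$ at the cylinder of each active $\gamma$, and with all other entries zero. Then $n_j\in W$, and
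    \begin{equation}\label{eq:ratio}
        N_k=\rho_{kj}(y)\,N_j,\qquad\text{where }\ \rho_{kj}(y)=\frac{A(n_k)}{A(n_j)}>0,
    \end{equation}
    for all components $\Delta_j,\Delta_k$ of $D$ through $y$.
\end{lemma}
\begin{proof}
    The product of the monodromies around all $\Delta_j\ni y$ is unipotent, so it fixes some nonzero $\alpha\in V$. Then $\sum_{j,\gamma}n_{j\gamma}\alpha(\gamma)^2=0$, so $\alpha$ is zero on every vanishing cycle. Rotate the surface so that $\im\omega$ is a multiple of $\alpha$. The periods of the active cycles are now real. Their ratios can be computed with any fixed class in $V\setminus\R\alpha$, and so they are constant over $B\setminus\Delta$.

    It follows that $\omega_y$ has a pole at every active node or at none of them. It has no pole at the other nodes. Suppose that it has no poles at all. Then it is a nonzero holomorphic differential on the normalization of some component of $X_y$, and that normalization carries two cycles whose periods are independent over $\R$. On nearby fibers these cycles avoid the vanishing cycles and still have independent periods. So a class in $V$ is determined by its values on two cycles invariant under the local monodromy. This forces every $N_j$ to vanish, contrary to $y\in D$.

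    Thus $\omega_y$ has a simple pole at each active node. A simple pole is encircled by closed flat geodesics, and these survive on nearby fibers. So each active cycle is the core curve of a horizontal cylinder, and the surface is horizontally periodic by (C).

    Apply \eqref{eq:PL} to $\re\omega\in T$. Since $T$ is invariant under monodromy, we get $\eta_{n_j}\in T$. Finally $N_j\im\omega=0$, and $N_j\re\omega=A(n_j)\im\omega/\Area(x)$ by \eqref{eq:absolute}. This gives \eqref{eq:ratio}.
\end{proof}

The numbers $\rho_{kj}(y)$ lie in $K$. They satisfy the following form of Mumford's relation \cite{Mum} among the meridians of a normal crossings divisor.

\begin{lemma}\label{lemma:mumford}
    Let $\Delta_j$ be a component of $D$, and let $Z\subseteq\Delta_j$ be a smooth projective curve transverse to the other components of $\Delta$. Then
    \begin{equation}\label{eq:mumford}
        \sum_{k}\ \sum_{y\in Z\cap\Delta_k}\rho_{kj}(y)=-Z\cdot\Delta_j,
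    \end{equation}
    where $\Delta_k$ runs over the components of $D$ other than $\Delta_j$.
\end{lemma}
\begin{proof}
    If $U$ is a small connected neighborhood of $\Delta_j$, then $N_j$ is a flat endomorphism of $V$ over $U\setminus\Delta$. The monodromy of any loop in $U\setminus\Delta$ therefore commutes with $N_j$. Having determinant one, it equals $\pm(1+tN_j)$ for some $t\in\R$. This defines a homomorphism $t\colon H_1(U\setminus\Delta;\Z)\to\R$. Its value is $1$ on a meridian of $\Delta_j$, it is $\rho_{kj}(y)$ on a meridian of $\Delta_k\subseteq D$ near $y$, and it is $0$ on meridians of the components not in $D$.

    Perturb $Z$ to a closed oriented real surface $Z'\subset U$ that meets $\Delta$ transversally, at smooth points. Counted with signs, $Z'$ meets $\Delta_j$ in $Z\cdot\Delta_j$ points, and it meets $\Delta_k$ once near each $y\in Z\cap\Delta_k$. The small circles on $Z'$ around all the intersection points together bound in $U\setminus\Delta$. Applying $t$ to their sum gives \eqref{eq:mumford}.
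\end{proof}

To compare circumferences at different points of $D$, we need a unit of length. Let $V_K$ denote the $K$-rational classes in $V$. A \textit{scale} at $y\in D$ is a nonzero element $\alpha$ of the $K$-line $V_K/\ker N_j$, where $\Delta_j$ is any component of $D$ through $y$. This line does not depend on $j$, and the local monodromy acts trivially on it. So these lines form a local system on $D$. The values $\alpha(\gamma)\in K^\times$ on the active cycles are well defined and, up to sign, proportional to the circumferences. Put
\begin{equation*}
    L_y(\alpha)=\Span_F\{1/\alpha(\gamma):\gamma\text{ active at }y\}\subseteq K,\qquad a_j(\alpha)=\sum_\gamma n_{j\gamma}\,\alpha(\gamma)^2 .
\end{equation*}
Then $a_j(\alpha)$ is a totally positive element of $K$. It stays constant as $\alpha$ is transported along $\Delta_j$, and $\rho_{kj}(y)=a_k(\alpha)/a_j(\alpha)$.

\begin{lemma}\label{lemma:maximum}
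    Assume $[K:F]\ge3$. Let $\alpha$ be a scale at $y\in D$ with $\dim_F L_y(\alpha)=2$, and let $\sigma\colon K\hookrightarrow\R$ fix $F$ pointwise. Then $\sigma(a_j(\alpha))/a_j(\alpha)$ is the same for all components $\Delta_j$ of $D$ through $y$.
\end{lemma}
\begin{proof}
    Let $D_0$ be the connected component of $D$ containing $y$. Consider a polydisc $B$ as in Lemma \ref{lemma:cusp}, centered at any point of $D_0$, and fix a surface over $B\setminus\Delta$. For $z\in B\cap D$, the cycles active at $z$ form the support of the vector $\sum_{\Delta_j\ni z}n_j$. This is a nonzero nonnegative vector of $W$. By Lemma \ref{lemma:reciprocal}, the space $L_z$, computed with a fixed scale on $B$, does not depend on $z$. Therefore $L_y(\alpha)$ is unchanged when the pair $(y,\alpha)$ is transported along $D_0$.

    Transport around a loop in $D_0$ multiplies $\alpha$ by some $\varepsilon\in K^\times$. By the previous paragraph, $\varepsilon^{-1}L_y(\alpha)=L_y(\alpha)$, so $L_y(\alpha)$ is a vector space over $F(\varepsilon)$. Suppose $\varepsilon\notin F$. Then $[F(\varepsilon):F]=2$, and $L_y(\alpha)$ is a line over $F(\varepsilon)$. All ratios of circumferences of active cycles then lie in $F(\varepsilon)$. These ratios generate $K$ by Lemma \ref{lemma:twist}, which contradicts $[K:F]\ge3$. Hence $\varepsilon\in F$.

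    So $\alpha$ extends over all of $D_0$ up to factors in $F^\times$. Since $\sigma$ fixes these factors, each component $\Delta_j$ of $D_0$ has a well-defined number
    \begin{equation*}
        f_j=\sigma(a_j(\alpha))/a_j(\alpha)>0,
    \end{equation*}
    and $\sigma(\rho_{kj}(z))=\rho_{kj}(z)f_k/f_j$ for $z\in\Delta_j\cap\Delta_k$. Let $Z\subseteq\Delta_j$ be a curve cut out by general very ample divisors; if $\dim S=2$, take $Z=\Delta_j$. Then $Z$ meets every $\Delta_k$ that meets $\Delta_j$. The right side of \eqref{eq:mumford} is an integer, so subtracting \eqref{eq:mumford} from its image under $\sigma$ gives
    \begin{equation*}
        \sum_k\ \sum_{z\in Z\cap\Delta_k}\rho_{kj}(z)\,(f_k-f_j)=0 .
    \end{equation*}
    The weights $\rho_{kj}(z)$ are positive. If $f_j$ is maximal, it follows that $f_k=f_j$ for every component $\Delta_k$ of $D_0$ meeting $\Delta_j$. As $D_0$ is connected, all the $f_j$ are equal.
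\end{proof}

This rules out the irrational edges in Lemma \ref{lemma:reciprocal}.

\begin{lemma}\label{lemma:commensurable}
    Assume $[K:F]\ge3$. Then $D$ is nonempty, and every $\rho_{kj}(y)$ is rational.
\end{lemma}
\begin{proof}
    Let $x\in\Mc$ be any horizontally periodic surface. Such surfaces exist by (C), since every translation surface contains a cylinder \cite{Mas}. Let $u\ge0$ be a nonzero integer vector in $W$. For $\im\tau>0$, the surface $x+\tau\eta_u\in\Mc$ is obtained by twisting and stretching the cylinders in $\supp u$. Replacing $\tau$ by $\tau+1$ performs $u_i$ Dehn twists in each $\gamma_i$. After replacing $u$ by a multiple, we obtain a holomorphic map from the punctured disc, with coordinate $e^{2\pi i\tau}$, to $S^\circ$.

    This is a plumbing family. It extends over the puncture as a map to $\overline{\Mc}_{g,n}$, and the central fiber is obtained by pinching the $\gamma_i$ with $u_i>0$. Since $S$ is projective and $S^\circ$ is finite over the projectivized stratum, the map to $S$ extends as well. Let $y(u)\in S$ be the image of the puncture. Its vanishing cycles are the $\gamma_i$ with $u_i>0$, and all of them are active. In particular $y(u)\in D$. Comparing monodromies gives
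    \begin{equation}\label{eq:disc}
        u=\sum_j k_jn_j ,
    \end{equation}
    where $\Delta_j$ runs over the components of $D$ through $y(u)$, and $k_j\geq 1$ is the intersection multiplicity of the disc with $\Delta_j$.

    Now suppose that $w,w'$ are adjacent vertices of $P$ and that $A(w)/A(w')$ is irrational. By Lemma \ref{lemma:reciprocal}, we have $\dim_FL=2$, and some embedding $\sigma$ fixing $F$ pointwise moves $A(w)/A(w')$. Relabel the cylinders and rescale $x$ so that $w_1>0$ and $c_1=1$. Then $A$ takes values in $K$ on rational vectors. For positive rationals $b,b'$, put $u=bw+b'w'$ and
    \begin{equation*}
        f(u)=\frac{\sigma(A(u))}{A(u)}=\frac{b\,\sigma(A(w))+b'\sigma(A(w'))}{b\,A(w)+b'A(w')}.
    \end{equation*}
    By the choice of $\sigma$, this is an injective function of $b/b'$, so it takes infinitely many values.

    On the other hand, scale $u$ so that $y(u)$ is defined, and let $\alpha$ be the scale at $y(u)$ with $\alpha(\gamma_1)=1$. Then $L_{y(u)}(\alpha)=L(u)=L$ has dimension two, and $A(u)=\sum_jk_ja_j(\alpha)$ by \eqref{eq:disc}. Lemma \ref{lemma:maximum} gives $f(u)=\sigma(a_j(\alpha))/a_j(\alpha)$ for each $j$ in this sum. Cover $D$ by finitely many polydiscs as in Lemma \ref{lemma:cusp}. The number $a_j(\alpha)$ is determined by a polydisc containing $y(u)$, the index $j$, and the vanishing cycle of that polydisc which equals $\gamma_1$. So $f(u)$ takes only finitely many values, a contradiction.

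    The values of $A$ at adjacent vertices of $P$ are therefore commensurable. The edge graph is connected, so the same holds for all vertices, and hence for all rational points of $P$. Applying this to a surface near $y\in D$ shows that $\rho_{kj}(y)=A(n_k)/A(n_j)$ is rational.
\end{proof}

It remains to pass from the boundary to the interior.

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Let $d=[K:\Q]$. By (B), the period maps of the $V^\sigma$ define a holomorphic map $\varphi\colon S^\circ\to Y=\Lambda\backslash\Hb^d$ to a Hilbert modular variety. Here $\Lambda$ is the level three subgroup of the stabilizer in $\SL(V_K)$ of the lattice $H_\Z=H^1(X;\Z)\cap\bigoplus_\sigma V^\sigma$. The local system $V$ is pulled back from $Y$. By Borel's extension theorem \cite{Bor}, $\varphi$ extends to a morphism from $S$ to the Baily-Borel compactification of $Y$, a projective variety obtained by adding finitely many cusps. The local monodromy is nontrivial at each point of $D$, so $\varphi$ sends $D$ to the cusps.

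    We claim that $\varphi(S)$ has dimension at most one. For each component $\Delta_j$ of $D$, let $m_j$ be the largest integer dividing the endomorphism of $H_\Z$ induced by $N_j$. By Lemma \ref{lemma:commensurable}, the coefficient in $N_k=\rho_{kj}(y)N_j$ is rational. So this relation holds on every $V^\sigma$, and hence on $H_\Z$. Thus $\rho_{kj}(y)=m_k/m_j$. For the divisor $E=\sum_jm_j\Delta_j$, equation \eqref{eq:mumford} now reads $Z\cdot E=0$.

    Let $S'\subseteq S$ be a smooth surface cut out by general very ample divisors; if $\dim S=2$, take $S'=S$. Taking $Z=\Delta_j\cap S'$ for each $j$ shows that the nonzero effective divisor $E|_{S'}$ has self-intersection zero. If $\dim\varphi(S)\ge2$, then $\varphi|_{S'}$ is generically finite. The pullback $h$ to $S'$ of an ample class then satisfies $h^2>0$ and $h\cdot E|_{S'}=0$. The Hodge index theorem gives $(E|_{S'})^2<0$. This contradiction proves the claim.

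    The period map of $V$ sends each Teichm\"uller disc biholomorphically onto $\Hb$. In particular $\varphi$ is nonconstant, so it factors through a dominant morphism $S^\circ\to C$, where $C$ is the normalization of an algebraic curve in $Y$. Let $\psi\colon\widetilde C\to\Hb$ be the period map of $V$ on the universal cover of $C$. Being nonconstant, $\psi$ forces $\widetilde C\cong\Hb$. A Teichm\"uller disc provides a holomorphic right inverse of $\psi$, so $\psi$ is a biholomorphism by the Schwarz lemma. The monodromy of $V$ over $C$ therefore uniformizes $C$, and so it is a lattice. The image of $\pi_1(S^\circ)$ has finite index in $\pi_1(C)$, and the monodromy group over $S^\circ$ has finite index in $\Gamma$. Hence $\Gamma$ is a lattice.

    Finally, the frame $(\re\omega,\im\omega)$ of $V$ defines a submersion $\Mc\to\GL_2^+(\R)/\Gamma$. The rel leaves are the connected components of its fibers, so they are closed.
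\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rational}]
    The last two paragraphs of the preceding proof give (i) whenever $\varphi(S)$ is a curve. This is automatic for $d=1$, and it was shown above for $d\ge3$. Otherwise $d=2$ and $\varphi$ is dominant. The image of $\pi_1(S^\circ)$ then has finite index in $\Lambda$, so $\Gamma$ is commensurable with $\SL_2(\mathcal{O}_K)$. In particular $\Gamma$ is not discrete in $\SL_2(\R)$.

    In that case, let $\Fc$ be the rel leaf of a surface $x$. Every path in $\Mc$ starting at $x$ is uniquely of the form $g_tx_t$, where $g_t$ is a path in $\GL_2^+(\R)$ starting at the identity and $x_t$ is a path in $\Fc$. Applying this to loops identifies $\{g: gx\in\Fc\}$ with $\Gamma$, written in the frame $(\re\omega,\im\omega)$. If $\Fc$ were closed, then $\Gamma$ would be a countable closed subgroup of $\SL_2(\R)$, and hence discrete. So the leaves are not closed, and they are dense by \cite[Theorem A]{Ygo2}.
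\end{proof}

\textbf{AI Disclosure:} The proofs and text of this note were produced by an AI system.

\end{document}
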